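\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\title[The basis problem for trigonometric polynomials]
{The basis problem for Hill operators with trigonometric polynomial
potentials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let
$$Ly=-y''+v(x)y,\quad 0\le x\le\pi,\qquad v=\sum_{k=-r}^{s}v_ke^{2ikx},$$
where $r,s\ge1$ and $v_{-r}v_s\ne0$, with periodic or antiperiodic boundary conditions. We find a necessary and sufficient condition on the coefficients for the eigenfunctions, together with finitely many associated functions, to form a basis of $L^2([0,\pi])$. It applies

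(i) to every $v$ with $v_{s-1}v_{1-r}\neq0$;

(ii) to every $v$ whose degree is prime or at most five;

(iii) to $gv$, for every $v$ and almost every $g>0$.

For generic coefficients the condition is a finite system of equations. On a resonance set it is Diophantine. In degree three it reduces to semialgebraic conditions, but there is an explicit family $v_t$ of degree four for which a basis exists if and only if $\pi t^2/\Gamma(1/4)^4$ is rational. In higher degrees the basis problem contains the Hardy--Littlewood problem on small fractional parts of $\alpha m^2$.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about a non-self-adjoint boundary value problem is whether its root functions form a basis; see \cite{Na}. We study it for the Hill operator
\begin{equation}\label{1.1}
Ly=-y''+v(x)y,\qquad 0\le x\le \pi,
\end{equation}
with the boundary conditions
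$$Per^\pm:\quad y(\pi)=\pm y(0),\quad y'(\pi)=\pm y'(0).$$
The large eigenvalues come in pairs near the points $n^2$, $n\in\cN$, where $\cN$ is the set of even positive integers for $Per^+$ and of odd ones for $Per^-$. The decomposition into the corresponding two-dimensional blocks converges unconditionally (Shkalikov \cite{Sh}; see also \cite[Section 2]{DM12}). The difficulty is to split the blocks. We say that $L$ has the {\em basis property} if $L^2([0,\pi])$ has a basis made of eigenfunctions and at most finitely many associated functions. Such a basis can then be chosen to be a Riesz basis.

Makin \cite{Ma} and Djakov and Mityagin \cite{DM06} showed that the basis property may fail even when all large eigenvalues are simple. Gesztesy and Tkachenko \cite{GT} and Djakov and Mityagin \cite{DM12} gave criteria in terms of spectral data. For a trigonometric polynomial
\begin{equation}\label{1.2}
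v=\sum_{k=-r}^sv_kw^k,\qquad w=e^{2ix},\quad r,s\ge1,\quad v_{-r}v_s\ne0,
\end{equation}
these criteria compare two factorially small quantities, and they have been evaluated only for special families. Djakov and Mityagin \cite{DM11} treated $aw^{-1}+bw$, the periodic problem for $aw^{-1}+Bw^2$, and the case $r=s=2$ outside an exceptional set of coefficients. In \cite{DM13} they treated most potentials $aw^{-r}+bw^s$. Their method is to sum over lattice walks, and in higher degrees it leads to the combinatorial questions posed in \cite{DMq}. Whenever $r=s$, the answer in these papers is $|v_s|=|v_{-s}|$.

We show that in higher degrees the answer is of a different kind. For a root $\beta$ of $\beta^s=v_s$ put
\begin{equation}\label{1.3}
c_k(\beta)=\frac{\sqrt\pi\,\Gamma(1-k/s)}{2k\,\Gamma(3/2-k/s)}\;\beta^k\,
[w^{-k}]\Bigl(\frac{v}{v_sw^s}\Bigr)^{k/s},\qquad 1\le k<s,
\end{equation}
where $[w^{-k}]$ denotes a coefficient of the binomial expansion. Call $\beta$ a {\em leading root} if the vector $(\Re c_k(\beta))_{k\le s/2}$ is lexicographically maximal. Let $c_k^+$ be the numbers $c_k$ at a leading root, and let $c_k^-$ be the same numbers for $v(-x)$.

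Suppose that $r,s\ge3$ and $v_{s-1}v_{1-r}\ne0$. Then each of $v(x)$, $v(-x)$ has one or two leading roots. If both have one, the basis property is equivalent to
\begin{equation}\label{1.4}
r=s,\qquad |v_s|=|v_{-s}|,\qquad \Re c_k^+=\Re c_k^-\quad(1\le k<s/2).
\end{equation}
If exactly one of them has two leading roots, the basis property fails. If both have two, we speak of a resonance, and (\ref{1.4}) must be supplemented by a Diophantine condition. Theorem~\ref{thmA} gives the full statement, with no exceptional values of the coefficients. Theorem~\ref{thmB} gives a criterion for general polynomials (\ref{1.2}).

The Diophantine condition cannot be avoided. For example, let $t>0$ and
\begin{equation}\label{1.5}
v_t=-(w^2+2tw)^2-\bigl(t+\tfrac23t^3\bigr)w-(w^{-2}+2tw^{-1})^2-iw^{-1}.
\end{equation}
Then, for either boundary condition, {\em a basis of root functions exists if and only if $\pi t^2/\Gamma(1/4)^4$ is rational} (Theorem~\ref{thm4}). Four is the least degree in which this can happen (Theorem~\ref{thm3}). In higher degrees, deciding the basis property is at least as hard as a classical problem of Diophantine approximation (Theorem~\ref{thmq}). The closest earlier phenomenon known to us concerns the Mathieu operator on the whole line, where Veliev \cite{Ve} found that asymptotic spectrality depends on the arithmetic of $\arg(ab)$.

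We do not use walks. In Section~2 we express the basis property through the solutions that decay as $w\to\infty$ or $w\to0$. This follows Sibuya's treatment of polynomial potentials \cite{Si} and uses regularized WKB integrals in the manner of Voros \cite{Vo}. It leads to sums of $s$ exponentials, of the type found by Grigis \cite{Gr} for the gaps of real trigonometric polynomials. Asymptotic expansions do not settle the problem, because these sums can be smaller than every term of their expansions. In Section~3 we therefore prove that certain formal identities hold exactly. Sections~4--6 contain the theorems.

\section{Preliminary results}

We may assume that $v_0=0$. Then for large $n\in\cN$ the disc $|\lambda-n^2|<1$ contains two eigenvalues, counted with multiplicity, and only finitely many eigenvalues lie outside these discs \cite{DM11}. We write $\lambda_n$ for either of the two.

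Put $\omega=e^{2\pi i/s}$ and $z=\sqrt\lambda$. Objects built from $v(x)$ carry the superscript $+$, which is often omitted. The same objects built from $v(-x)$, with $r$ in place of $s$, carry the superscript $-$. The notation $a\lesssim b$ means that $a\le Cb$ for large values of the parameter, and $a\asymp b$ means $a\lesssim b\lesssim a$; both sides may vanish. A quantity is {\em negligible} if it is $O(e^{-c|z|})$ for some $c>0$.
\vspace{3mm}

1. In the variable $\zeta=ix$ we have $w=e^{2\zeta}$, and $Ly=\lambda y$ becomes
\begin{equation}\label{2.1}
y''=Qy,\qquad Q=\lambda-v.
\end{equation}
The expressions $p^{-1/2}\exp(\pm\int p)$ solve (\ref{2.1}) if
$$p^2=Q+\frac{p''}{2p}-\frac{3p'^2}{4p^2}.$$
Let $p=p_0+p_1+\cdots$ be the formal WKB solution of this equation. Here $p_0=Q^{1/2}$, and $p_l$ is a linear combination of terms $v^{(i_1)}\cdots v^{(i_m)}Q^{1/2-l-m}$ with positive $i_1,\dots,i_m$ of sum $2l$. Expanding the powers of $Q$ in $h=v-v_sw^s$, we get
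\begin{equation}\label{2.2}
p=\sum_{k\ge0}\sum_N\alpha_{k,N}\,(-v_sw^s)^Nw^{-k}(\lambda-v_sw^s)^{1/2-N}.
\end{equation}
The inner sums are finite, $N=0$ exactly when $k=0$, and $p_l$ contributes only to $k\ge sl$.

If we expand $p$ in powers of $1/z$ and take the mean over a period, we obtain a formal series $\hat\nu=z(1+O(\lambda^{-2}))$, where the bracket is a power series in $1/\lambda$. This series is the same for $v(x)$ and $v(-x)$. The equation $\hat\nu=n$ determines $\lambda/n^2$ as a power series in $n^{-2}$. For $s\nmid k$ put
$$\sigma_k=\sum_N\alpha_{k,N}\frac{\Gamma(N-k/s)}{\Gamma(N-1/2)}.$$
For $\beta^s=v_s$ we define the series $F_\beta$ and, by the substitution $\hat\nu=n$, its coefficients $c_k(\beta)$:
\begin{equation}\label{2.3}
F_\beta=\sum_{s\nmid k}\frac{\pi\sigma_k\beta^k}{s\,\Gamma(3/2-k/s)}\,z^{1-2k/s}
=\sum_{s\nmid k}c_k(\beta)\,n^{1-2k/s}.
\end{equation}
The growing part of $F_\beta$ is
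$$G_\beta(n)=\sum_{k<s/2}c_k(\beta)\,n^{1-2k/s}.$$
We have $c_k(\omega\beta)=\omega^kc_k(\beta)$. A translation $v_k\mapsto\tau^kv_k$, $\beta\mapsto\tau\beta$ does not change $F_\beta$. For $k<s$ we have $\alpha_{k,N}=\binom{1/2}{N}[w^{-k}](h/v_sw^s)^N$, so the identity
$$\binom{1/2}{N}\frac{\Gamma(N-k/s)}{\Gamma(N-1/2)}=\frac{\Gamma(-k/s)}{\Gamma(-1/2)}\binom{k/s}{N}$$
shows that (\ref{2.3}) agrees with (\ref{1.3}).
\vspace{3mm}

2. Fix any $\zeta_0$ with $v_se^{2s\zeta_0}=-1$, and put
$$\zeta_j=\zeta_0+\frac{i\pi j}{s},\qquad \beta_j=e^{-\zeta_j-\zeta_{j+1}}=\omega^{-j}\beta_0.$$
Then $\beta_0,\dots,\beta_{s-1}$ are the roots of $\beta^s=v_s$. Write $(v/v_sw^s)^{1/2}=\sum d_kw^{-k}$, set $d_{s/2}=0$ and $c_{s/2}=0$ for odd $s$, and let
$$S_j(\zeta)=\sum_{0\le k<s/2}\frac{d_k}{s-2k}\,e^{s(\zeta-\zeta_j)}w^{-k}+d_{s/2}\,e^{-s\zeta_j}(\zeta-\zeta_j).$$
Equation (\ref{2.1}) has an irregular singular point at $e^\zeta=\infty$. By the classical theory \cite[Ch.~IV]{Wa}, it has a unique solution $y_j$ such that
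\begin{equation}\label{2.4}
y_j=e^{-s(\zeta-\zeta_j)/2-S_j(\zeta)}(1+o(1)),\qquad y_j'=-e^{s(\zeta-\zeta_j)}y_j\,(1+o(1))
\end{equation}
as $\Re\zeta\to+\infty$ with $|\Im(\zeta-\zeta_j)|\le\pi/2s$.

This solution is an entire function of $\lambda$ of finite order. Indeed, on the ray $\zeta-\zeta_j\ge C+\log(1+|\lambda|)$ the term $\lambda y$ is a small Volterra perturbation of the equation with $\lambda=0$, and Gronwall's inequality applies on the rest of the line.

Let $Ty(\zeta)=y(\zeta-i\pi)$ be the monodromy operator on the solutions of (\ref{2.1}), and let $W(f,g)=fg'-f'g$. Since $S_j+S_{j+1}=\frac{i\pi}{s}d_{s/2}e^{-s\zeta_j}=-c_{s/2}(\beta_j)$, formula (\ref{2.4}) gives
\begin{equation}\label{2.5}
Ty_j=y_{j+s},\qquad W_j:=W(y_j,y_{j+1})=2i\,e^{c_{s/2}(\beta_j)}.
\end{equation}
In particular, $W_j$ does not depend on $\lambda$.

\begin{Lemma}\label{lem1}
Fix $j$ and $\delta>0$, and let $\lambda\to\infty$ with $|\arg\lambda|\le\pi-\delta$. Then, uniformly for bounded $\zeta$,
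\begin{equation}\label{2.6}
y_j(\zeta)=y_j(0)\,e^{-z\zeta}(1+o(1)),\qquad y_j'(\zeta)=-z\,y_j(\zeta)(1+o(1)).
\end{equation}
Moreover, to all orders in $1/z$,
\begin{equation}\label{2.7}
\log y_j(0)\sim U(\lambda)+\zeta_j\hat\nu+\sum_{s\nmid k}e^{-2k\zeta_j}\gamma_k(\lambda).
\end{equation}
Here $U=\frac zs(\log2z-1)-\frac12\log z+o(1)$ does not depend on $j$,
$$\gamma_k=\frac{\sigma_k\,\Gamma(k/s-1/2)}{2s}\,z^{1-2k/s}\qquad(k\neq s/2),$$
and $\gamma_{s/2}$ is an affine function of $\log\lambda$.
\end{Lemma}

\begin{proof}
Join $\zeta$ to the line $\zeta_j+\mathbb R$ by a segment that makes an angle less than $\delta/4$ with the positive direction, and then follow this line to $+\infty$. Put $\eta=\zeta-\zeta_j$, so that $-v_sw^s=e^{2s\eta}$, and let $\rho=|\lambda|+|w|^s$. Along the path
$$|\lambda-v_sw^s|\asymp\rho,\qquad h=O(\rho^{1-1/s}),\qquad p_l=O(\rho^{1/2-l}),$$
and the last bound also holds for the derivatives of $p_l$.

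Let $\tilde p=p_0+\dots+p_K$. Then $\Re\int\tilde p$ increases along the path, and $\tilde p^{-1/2}\exp(\pm\int\tilde p)$ solve an equation $y''=(Q+O(\rho^{-K}))y$. The Liouville--Green estimate \cite[Ch.~6, Theorem 11.1]{Ol} and the normalization (\ref{2.4}) give $y_j'=-\tilde p\,y_j(1+o(1))$ and
$$y_j(\zeta)=\tilde p^{-1/2}\exp\Bigl(\lim_{Z\to\infty}\Bigl[\int_\zeta^Z\tilde p-S_j(Z)\Bigr]\Bigr)\bigl(1+o(|\lambda|^{-K})\bigr).$$
This proves (\ref{2.6}).

Now take $\zeta=0$. Up to $O(\rho^{-K})$, the function $\tilde p$ is a finite sum of terms of (\ref{2.2}). Subtracting $S_j$ amounts to taking finite parts, that is, to dropping the multiples of $e^{(s-2k)\eta}$ or of $\eta$ at the upper limit. Let $m=sN-k$. If $s\nmid k$ and $k\ne s/2$, then
\begin{multline*}
\mathrm{f.p.}\!\int_{-\zeta_j}^\infty e^{2m\eta}(\lambda+e^{2s\eta})^{\frac12-N}d\eta
=\frac{\Gamma(N-k/s)\,\Gamma(k/s-1/2)}{2s\,\Gamma(N-1/2)}\,z^{1-2k/s}\\
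-\sum_{a\ge0}\binom{\frac12-N}{a}\lambda^{\frac12-N-a}\,\frac{e^{-2(m+sa)\zeta_j}}{2(m+sa)}.
\end{multline*}
For $s/2<k<sN$ this is Euler's beta integral, and the other cases follow by analytic continuation in $k$. The integral is to be multiplied by $\alpha_{k,N}e^{-2k\zeta_j}$. The first terms then add up to $e^{-2k\zeta_j}\gamma_k$. The second ones are $O(1/z)$ and independent of $j$, because $e^{-2s\zeta_j}=-v_s$.

If $k=s/2$ or $s\mid k$, a change of scale shows that the first term is replaced by $z^{1-2k/s}$ times an affine function of $\log\lambda$. For $k=0$ it equals $\frac zs(\log 2z-1)$. If $s\mid k$, the factor $e^{-2k\zeta_j}$ is independent of $j$, and the fraction with $m+sa=0$ is replaced by $-\zeta_j$. These last contributions add up to $\zeta_j\hat\nu$. This proves (\ref{2.7}).
\end{proof}

3. Put $m_j=y_j'(0)/y_j(0)$ and
\begin{equation}\label{2.8}
R_j=m_{j+1}-m_j=\frac{W_j}{y_j(0)\,y_{j+1}(0)},\qquad B^+=R_0+\dots+R_{s-1}.
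\end{equation}
Define $\nu=z+o(1)$ by $e^{i\pi\nu}=y_s(0)/y_0(0)$. By (\ref{2.7}), $\nu\sim\hat\nu$. Since
$$e^{-2k\zeta_j}+e^{-2k\zeta_{j+1}}=2\beta_j^k\cos\frac{\pi k}s,\qquad
\Gamma\Bigl(\frac ks-\frac12\Bigr)\cos\frac{\pi k}{s}=\frac{-\pi}{\Gamma(3/2-k/s)},$$
formulas (\ref{2.5}) and (\ref{2.7}) give
\begin{equation}\label{2.9}
\log R_j\sim\log2i-2U-(\zeta_j+\zeta_{j+1})\hat\nu+F_{\beta_j}.
\end{equation}
In particular, $R_j=O(e^{-c|z|\log|z|})$.

The functions $B^\pm$ take the place of the sums over walks in \cite{DM11}. Part (b) of the next lemma is the counterpart of the criteria in \cite{DM11,DM12}.

\begin{Lemma}\label{lem2}
(a) The difference $\nu(\lambda_n)-n$ is negligible.

(b) The basis property holds if and only if $|B^+(\lambda_n)|\asymp|B^-(\lambda_n)|$ for $n\in\cN$.

(c) Along those $\lambda_n$ at which one of $y_0,\dots,y_{s-1}$ is an eigenfunction, $B^+(\lambda_n)=o(|B^-(\lambda_n)|)$.
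\end{Lemma}

\begin{proof}
Let $\Im z$ be bounded. The solutions $e_-(\zeta)=y_0^+(\zeta)/y_0^+(0)$ and $e_+(\zeta)=y_0^-(-\zeta)/y_0^-(0)$ have Wronskian $2z(1+o(1))$. Write
$$Te_-=ae_-+b^+e_+,\qquad Te_+=b^-e_-+de_+.$$
We have $W(e_-,Te_-)=e^{i\pi\nu^+}B^+$ and $W(e_+,T^{-1}e_+)=-e^{i\pi\nu^-}B^-$. Hence $|b^\pm|\asymp|B^\pm/z|$. Also $a+b^+=e^{i\pi\nu}$ and $\det T=1$, so
\begin{equation}\label{2.10}
T=\operatorname{diag}(e^{i\pi\nu},e^{-i\pi\nu})+\text{a negligible matrix}.
\end{equation}
At $\lambda_n$ the matrix $T-(-1)^n$ is nilpotent, which gives (a).

This nilpotent matrix vanishes if and only if $B^+=B^-=0$, and then the eigenspace is two-dimensional. Otherwise the eigenspace is spanned by some $f=Xe_-+Ye_+$, and $(b^+,b^-)$ is a nonzero multiple of $(-Y^2,X^2)$. If $f$ is a multiple of $y_j$, then $Y=o(|X|)$ by (\ref{2.6}). This proves (c).

By (\ref{2.6}), $e_\pm=e^{\pm inx}+o(1)$ on $[0,\pi]$. Therefore
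\begin{equation}\label{2.11}
\frac{|\int_0^\pi f^2dx|}{\int_0^\pi|f|^2dx}=\frac{2|XY|}{|X|^2+|Y|^2}+o(1).
\end{equation}
The operator $L$ is symmetric for the bilinear form $\int fg\,dx$. So $\int f^2dx=0$ exactly when there is an associated function at $\lambda_n$. Otherwise $\lambda_n$ is simple, and the left side of (\ref{2.11}) is the reciprocal of the norm of its Riesz projection.

A basis of root functions contains a basis of every root subspace, and the Riesz projections of simple eigenvalues are among its coordinate projections. Thus the basis property implies that (\ref{2.11}) is bounded below for large $n$. Conversely, such a bound lets us split the blocks into uniformly bounded one-dimensional projections, using orthonormal bases in the two-dimensional eigenspaces. This gives a Riesz basis. Finally, (\ref{2.11}) is bounded below if and only if $|X|\asymp|Y|$, that is, $|B^+|\asymp|B^-|$.
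\end{proof}

By (\ref{2.9}) and Lemma~\ref{lem2}(a), there are numbers $\theta_n\to1$, independent of $j$, such that
\begin{equation}\label{2.12}
R_j(\lambda_n)\sim2in\,\theta_n\Bigl(\frac{e}{2n}\Bigr)^{2n/s}\beta_j^{\,n}\exp F_{\beta_j}(n)
\end{equation}
to all orders in $1/n$.

\section{Exact identities}

1. A function holomorphic for large $\lambda$ in a sector is called {\em Gevrey} if it has an expansion in powers of $\lambda^{-1/2s}$ whose remainder after $K$ terms is at most $C^{K+1}(K!)^{1/s}|\lambda|^{-K/2s}$ on each closed subsector. These functions form an algebra closed under exponentiation. A Gevrey function with zero expansion is negligible.

We use the Ramis--Sibuya theorem \cite[Ch.~XI]{HS} in the following form. Suppose that finitely many open sectors cover a neighborhood of infinity in the $\lambda^{1/2s}$-plane, that each carries a bounded holomorphic function, and that the differences on the overlaps are negligible. Then all these functions are Gevrey.

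Define $E_j$ by
\begin{equation}\label{3.1}
R_j/R_0=e^{-2\pi ij\nu/s}\,e^{G_{\beta_j}(z)-G_{\beta_0}(z)}\,E_j .
\end{equation}

\begin{Lemma}\label{lem3}
The functions $\nu-z$ and $E_j$ are Gevrey in $|\arg\lambda|<3\pi/4$. Each Wronskian $\Psi=W(y_j,y_k)$ satisfies, for all $z$,
\begin{equation}\label{3.2}
|\Psi|\le C\exp\bigl(C|\Im z|+C|z|^{\alpha}\bigr),\qquad \alpha=1-\frac1{2s}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\chi_j=y_{j+1}(0)/y_j(0)=e^{g_j+f_j}$, where
$$g_j=\frac{i\pi z}{s}+\sum_{k\le s/2}\bigl(e^{-2k\zeta_{j+1}}-e^{-2k\zeta_j}\bigr)\gamma_k .$$
By Lemma~\ref{lem1} we may take $f_j\to0$ in $|\arg\lambda|\le\pi-\delta$. From the form of $\gamma_k$ we see that $g_{j-1}(e^{2\pi i}\lambda)+g_j(\lambda)$ is constant.

The entire function $C_j=W(y_{j-1},y_{j+1})$ satisfies
\begin{equation}\label{3.3}
C_jy_j=W_{j-1}y_{j+1}+W_jy_{j-1},
\end{equation}
so $C_j=W_{j-1}\chi_j+W_j/\chi_{j-1}$. Put $\Theta_j=C_je^{g_{j-1}}/W_j$ for $0<\arg\lambda<2\pi$. Up to negligible errors,
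$$\Theta_j=\begin{cases}\exp(-f_{j-1}(\lambda)),&\delta\le\arg\lambda\le\pi-\delta,\\
\mathrm{const}\cdot\exp f_j(e^{-2\pi i}\lambda),&\pi+\delta\le\arg\lambda\le2\pi-\delta.\end{cases}$$
Since $C_j$ has finite order and $\delta$ is arbitrary, the Phragm\'en--Lindel\"of principle shows that $\Theta_j$ is bounded in $|\arg\lambda-\pi|\le\delta$. By Lindel\"of's theorem the constant is $1$, and $\Theta_j\to1$ in this sector too. Thus $C_j$ satisfies (\ref{3.2}). So do all $W(y_j,y_k)$, which by (\ref{3.3}) are polynomials in the functions $C_l$.

Consecutive functions in the chain
$$f_j(\lambda),\ \ -\log\Theta_{j+1}(\lambda),\ \ -f_{j+1}(e^{-2\pi i}\lambda),\ \ \log\Theta_{j+2}(e^{-2\pi i}\lambda),\ \ \dots$$
are taken on the sectors $|\arg\lambda-l\pi|<3\pi/4$, $l=0,1,2,\dots$. They tend to zero and have negligible differences on the overlaps. After $2s$ turns we reach $f_{j+2s}$. Now $g_{j+2s}=g_j$, and $\chi_{j+2s}$ is the value of $y_{j+1}/y_j$ at $\zeta=-2\pi i$. The logarithmic derivative of $y_{j+1}/y_j$ equals $R_je^{2z\zeta}(1+o(1))$, which is negligible. Hence $f_{j+2s}-f_j$ is negligible and the chain closes.

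By the Ramis--Sibuya theorem, $f_j$ is Gevrey. It remains to note that $i\pi(\nu-z)=f_0+\dots+f_{s-1}$ and $R_j/R_{j-1}=W_j/(W_{j-1}\chi_{j-1}\chi_j)$.
\end{proof}

\begin{Lemma}\label{lem4}
Let $\Psi$ be holomorphic and satisfy (\ref{3.2}) in $\Im z\ge H>0$. If $\Psi$ is negligible on the ray $\Im z=H$, $\Re z>0$, then $\Psi\equiv0$.
\end{Lemma}

\begin{proof}
For large $C'$ the function $\Psi\exp(iC'z-C'(-iz)^\alpha)$ is bounded in the half-plane. Its logarithmic integral over the boundary is $-\infty$, so it vanishes.
\end{proof}

2. We now group the terms (\ref{2.12}) according to their growing parts. For each $G$ among the $G_\beta$ put
$$A_G(n)=\sum_{\beta:\,G_\beta=G}(\beta/|\beta|)^n\exp\bigl(F_\beta(n)-G(n)\bigr).$$
On a residue class of $n$ modulo $s$, this is $(\beta_0/|\beta_0|)^n$ times a fixed formal power series in $n^{-1/s}$. Let $A_{G,K}$ be the sum of its terms down to $n^{-K}$ inclusive. With $\Omega(n)=(e/2n)^{2n/s}|v_s|^{n/s}$, set
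\begin{equation}\label{3.4}
\cB_K^+(n)=\Omega(n)\sum_Ge^{G(n)}A_{G,K}(n),\qquad
M^+(n)=\Omega(n)\max_{G:\,A_G\ne0}|e^{G(n)}|.
\end{equation}
If all the series $A_G$ vanish on the class of $n$, we put $M^+(n)=0$. The expressions (\ref{3.4}) are elementary functions of $n$.

\begin{Proposition}\label{prop5}
Let $n\in\cN$ run through a class $n\equiv n_0\pmod s$.

(a) If $M^+\neq0$ on this class, then for every $K$
$$B^+(\lambda_n)=2in\,\theta_n\bigl(\cB_K^+(n)+o(n^{-K}M^+(n))\bigr).$$

(b) If $M^+=0$ on this class, then $B^+(\lambda_n)=o(|B^-(\lambda_n)|)$.
\end{Proposition}

\begin{proof}
Consider the sum of $\omega^{-jn_0}E_j$ over those $0\le j<s$ with $G_{\beta_j}=G$. It is Gevrey, and its expansion is $A_G$ times an invertible series. So it is negligible if $A_G=0$. Since $G(n)=o(n)$, (\ref{3.1}) and Lemma~\ref{lem2}(a) show that such groups may be dropped in (a). To the other groups we apply (\ref{2.12}). This proves (a).

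For (b), recall that $\operatorname{tr}T=2\cos\pi z+O(e^{\pi|\Im z|}/|z|)$. Hence in a half-plane $\Im z\ge H$ the eigenvalues of $T$ are $e^{\pm i\pi\vartheta}$, where $\vartheta=z+O(1/z)$ is holomorphic. Put
$$\psi=y_s-e^{i\pi\vartheta}y_0,\qquad u_j=W(y_j,\psi),\qquad \mu=e^{2\pi i(\vartheta-n_0)/s}.$$
Then $T\psi=e^{-i\pi\vartheta}\psi$. No $u_j$ vanishes identically. Otherwise $y_0$ or $y_j$ would be an eigenvector of $T$ for all $\lambda$. Its eigenvalue would be an entire function of order at most $1/2$ without zeros, so $\operatorname{tr}T$ would be constant.

The function
$$\Psi=u_0u_1\cdots u_s\sum_{j=0}^{s-1}\frac{\mu^jW_j}{u_ju_{j+1}}$$
is holomorphic in the half-plane and satisfies (\ref{3.2}). On the ray $\Im z=H$, $\Re z>0$, formula (\ref{2.10}) shows that $\vartheta-\nu$ is negligible and that $\psi$ is a multiple of $e_++o(1)e_-$. The differences $m_j-m_0$ are negligible. Hence $u_j=y_j(0)(\psi'(0)-m_j\psi(0))$ equals $y_j(0)$ times a factor independent of $j$, up to a negligible relative error. So, up to a negligible term,
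$$\Psi=W_0\,u_2\cdots u_s\sum_{j=0}^{s-1}\omega^{-jn_0}e^{G_{\beta_j}(z)-G_{\beta_0}(z)}E_j .$$
This is negligible because all $A_G$ vanish. By Lemma~\ref{lem4}, $\Psi\equiv0$.

Let $\tilde\psi$ be an eigenvector of $T$ for $e^{i\pi\vartheta}$, and let $\xi_j=W(y_j,\tilde\psi)/W(y_j,\psi)$. Then $\xi_{j+1}-\xi_j$ equals $W_j/(u_ju_{j+1})$ times a factor independent of $j$. Also $\xi_{j+s}=e^{-2\pi i\vartheta}\xi_j$, so $\mu^j\xi_j$ has period $s$. Summing by parts in the identity $\Psi=0$, we get
\begin{equation}\label{3.5}
\sum_{j=0}^{s-1}\mu^j\,\xi_j/\xi_0=0 .
\end{equation}
The ratios $\xi_j/\xi_0$ depend only on the two eigenlines of $T$.

Continue (\ref{3.5}) to $z=\sqrt{\lambda_n}$ along a path in $|\Re z-n|<1/4$ that meets no other eigenvalue. Since $\cos\pi\vartheta=\cos\pi z+o(1)$ on the path, $\vartheta$ stays in $|\Re\vartheta-n|<1/2$. So $\vartheta\to n$ and $\mu\to1$ at its end. Suppose that none of $y_0,\dots,y_{s-1}$ is an eigenfunction at $\lambda_n$. Then $T$ has just one eigenline there, both eigenlines converge to it, and it contains none of these $y_j$. Therefore $\xi_j/\xi_0\to1$, and (\ref{3.5}) gives $s=0$. This contradiction and Lemma~\ref{lem2}(c) prove (b).
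\end{proof}

3. The second exact identity compares $v(x)$ with $v(-x)$.

\begin{Lemma}\label{lem6}
Let $r=s\ge3$. Suppose that for every $j$ the formal series $F_{\beta_j}-F_{\beta_0}$ is the same for $v(x)$ and $v(-x)$, modulo $2\pi i\mathbb Z$. Then the function
$$\Xi=\frac{(R_0+\dots+R_{s-1})(R_1+\dots+R_{s-2})}{R_0R_{s-1}}$$
is the same for $v(x)$ and $v(-x)$.
\end{Lemma}

\begin{proof}
By (\ref{2.8}), $\Xi=W(y_0,y_s)W(y_1,y_{s-1})/(W_0W_{s-1})$. So $\Xi$ is entire in $\lambda$ and satisfies (\ref{3.2}). The Gevrey functions $\nu^+-\nu^-$ and $E_j^+-E_j^-$ have zero expansions, so they are negligible. By (\ref{3.1}), $\Xi^+-\Xi^-$ is negligible on the ray $\Im z=1$, $\Re z>0$. Now apply Lemma~\ref{lem4}.
\end{proof}

\section{Potentials with $v_{s-1}v_{1-r}\neq0$}

We treat a somewhat larger class. Let $k_0$ be the least $k\ge1$ with $v_{s-k}\ne0$. Call $v$ {\em primitive} if $k_0<s/2$ and $k_0$ is coprime to $s$. This holds if $s\ge3$ and $v_{s-1}\ne0$.

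Let $v$ be primitive. By (\ref{1.3}), $c_k=0$ for $k<k_0$, and the numbers $c_{k_0}(\beta)$ are the vertices of a regular $s$-gon centered at $0$. So the $G_\beta$ are distinct, no $A_G$ vanishes, and at most two roots maximize $\Re G_\beta(n)$ for large $n$. At these roots $\Re c_{k_0}>0$. If there are two, they correspond to adjacent vertices, and we name them $\beta$ and $\omega^l\beta$, where $0<l<s$ and $lk_0\equiv1\pmod s$.

To such a pair we attach the {\em phase}, the formal series
\begin{equation}\label{4.1}
\phi(n)=\frac12+\frac{ln}{s}+\frac1{2\pi i}\sum_{s\nmid k}(\omega^{lk}-1)\,c_k(\beta)\,n^{1-2k/s}.
\end{equation}
Its growing terms are real. Let $\phi_K$ be the sum of its terms down to $n^{-K}$ inclusive. If $\phi^+$ and $\phi^-$ have the same growing terms, their {\em order of contact} is the largest $\kappa\in[0,\infty]$ such that one of the formal series
$$\phi^--\phi^+,\qquad\phi^--\overline{\phi^+}$$
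is an integer plus $O(n^{-\kappa})$. For $u\in\mathbb C$ let $\|u\|$ denote the distance from $u$ to $\mathbb Z$.

\begin{Lemma}\label{lem7}
Suppose that, for each of $v(x)$ and $v(-x)$, the $G_\beta$ are distinct and exactly two roots maximize $\Re G_\beta$. Suppose also that $M^+=M^-$, that the phases (\ref{4.1}) of these pairs have the same growing terms, and that $\kappa<\infty$. Then the basis property holds if and only if
\begin{equation}\label{4.2}
\liminf_{n\in\cN}\;n^\kappa\min\bigl(\|\phi^+_\kappa(n)\|,\|\phi^-_\kappa(n)\|\bigr)>0.
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{2.12}), the ratio of the two largest terms of $B^\pm$ is $-\exp(2\pi i\phi^\pm)$. The other terms are smaller than these by more than any power of $n$. For bounded $\Im u$ we have $|1-e^{2\pi iu}|\asymp\|u\|$. Hence, for every $K$,
\begin{equation}\label{4.3}
|B^\pm(\lambda_n)|\asymp nM^\pm(n)\,\|\varphi_n^\pm\|,\qquad \varphi_n^\pm=\phi_K^\pm(n)+o(n^{-K}).
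\end{equation}
Take $K=\kappa$ and put $\delta_n=\min(\|\varphi_n^--\varphi_n^+\|,\|\varphi_n^--\overline{\varphi_n^+}\|)$. Then $\delta_n\asymp n^{-\kappa}$, and the triangle inequality gives
$$\bigl|\,\|\varphi_n^+\|-\|\varphi_n^-\|\,\bigr|\le\delta_n\le\|\varphi_n^+\|+\|\varphi_n^-\|.$$
So $\|\varphi_n^+\|\asymp\|\varphi_n^-\|$ if and only if both are $\gtrsim n^{-\kappa}$. It remains to apply Lemma~\ref{lem2}(b).
\end{proof}

\begin{Theorem}\label{thmA}
Let $v(x)$ and $v(-x)$ be primitive. Then $L_{Per^\pm}(v)$ has the basis property if and only if (\ref{1.4}) holds together with one of the following conditions:

(a) each of $v(x)$, $v(-x)$ has one leading root;

(b) each has two leading roots, and $\kappa=\infty$;

(c) each has two leading roots, $\kappa<\infty$, and (\ref{4.2}) holds.
\end{Theorem}

\begin{proof}
If $v$ has one leading root, then $|B^+(\lambda_n)|\asymp nM^+$ by (\ref{2.12}). Indeed, at most one other term is of comparable size, and its ratio to the leading term tends in modulus to a limit less than $1$.

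If $v$ has two leading roots, then (\ref{4.3}) holds for $B^+$, and $\Im\phi^+_K\to0$. On a class modulo $2s$ the real part of $\phi_K^+$ is, modulo $1$, an unbounded sequence whose increments tend to zero. Therefore $|B^+(\lambda_n)|/(nM^+)$ has lower limit $0$ and a finite positive upper limit.

The function $\log(M^+/M^-)$ is a linear combination of $n\log n$ and positive powers of $n$. It either vanishes or tends to $\pm\infty$. By Lemma~\ref{lem2}(b), the basis property therefore requires $M^+=M^-$, which is (\ref{1.4}). It also requires the numbers of leading roots to be equal. In case (a) these conditions are sufficient.

Now assume (\ref{1.4}), with two leading roots on each side. Then $k_0$ and $l$ are the same on both sides. Take $c_k^\pm$ at the first root of each pair. For $k<s/2$ the number $\omega^{lk}$ is not real, and both $c_k^+-c_k^-$ and $\omega^{lk}(c_k^+-c_k^-)$ have zero real part. So $c_k^+=c_k^-$, and $\kappa$ is defined. If it is finite, we apply Lemma~\ref{lem7}.

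Let $\kappa=\infty$. If $\phi^+$ has a non-real coefficient, then $\|\varphi_n^+\|\gtrsim n^{-C}$ for some $C$, while $\|\varphi_n^+\|-\|\varphi_n^-\|=o(n^{-K})$. Taking $K>C$ in (\ref{4.3}), we get the basis property.

Otherwise $\phi^+-\phi^-$ is an integer. In this case $\|\varphi^\pm_n\|$ may be smaller than every power of $1/n$, and we use Lemma~\ref{lem6} instead. Since $l$ is coprime to $s$, (\ref{4.1}) gives $c_k^+=c_k^-$ for $k\ne s/2$, and $c^+_{s/2}-c^-_{s/2}\in\pi i\mathbb Z$. Choose $\zeta_0^\pm$ so that $\beta_0^+$ and $\beta_0^-$ are corresponding leading roots and the other leading roots are $\beta_m^\pm$ with $1\le m\le s-2$. This is possible because one of $l$, $s-l$ is at most $s-2$.

The hypothesis of Lemma~\ref{lem6} now holds, and $R_j^+/R_0^+=(1+o(1))R_j^-/R_0^-$ by (\ref{2.12}). On both sides $R_1+\dots+R_{s-2}=R_m(1+o(1))$. The identity $\Xi^+=\Xi^-$ at $\lambda_n$ therefore gives
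$$B^+/R_0^+=(1+o(1))\,B^-/R_0^-.$$
Since $|R_0^\pm|\asymp nM^\pm$, the basis property follows from Lemma~\ref{lem2}(b).
\end{proof}

\section{Arbitrary trigonometric polynomial potentials}

Put $M=M^++M^-$ and consider the following condition on the sums (\ref{3.4}).

\medskip\noindent
(C) {\em There is $C>0$ such that, for every $K$, both signs and all large $n\in\cN$,}
$$|\cB_K^\pm(n)|\le C\,|\cB_K^\mp(n)|+n^{-K}M(n).$$

Call $v$ {\em tame} if for some $K$
\begin{equation}\label{5.1}
|\cB_K^+(n)|+|\cB_K^-(n)|\gtrsim n^{-K}M(n),\qquad n\in\cN .
\end{equation}

\begin{Theorem}\label{thmB}
Let $v$ be any polynomial (\ref{1.2}).

(a) The basis property implies (C), and (C) implies $M^+(n)=M^-(n)$ for large $n\in\cN$.

(b) If (\ref{5.1}) holds, then the basis property, condition (C) and the relation $|\cB^+_K|\asymp|\cB^-_K|$ on $\cN$ are equivalent.

(c) The potential $gv$ is tame for almost every $g>0$.

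(d) The basis property is equivalent to (C), whether $v$ is tame or not, in each of the following cases: $v(x)$ and $v(-x)$ are primitive; $r=s$ is prime or at most $5$; $r\ne s$.
\end{Theorem}

\begin{proof}
We work on each class of $n\in\cN$ modulo $2rs$ separately.

(a) Assume the basis property. If $M^+M^-\neq0$, then (C) follows from Lemma~\ref{lem2}(b) and Proposition~\ref{prop5}(a). If, say, $M^+=0$, then Proposition~\ref{prop5}(b) forces $B^\pm(\lambda_n)=0$ for large $n$. Hence $\cB_K^\pm=o(n^{-K}M)$, and (C) holds again.

If $M^+\ne M^-$, then one of them, say $M^-$, is $o(n^{-K}M^+)$ for all $K$. Consider the $G$ that attain the maximum in (\ref{3.4}), and let $n^{-K_0}$ be the largest power that occurs in their series $A_G$. For $K>K_0$,
$$|\cB_K^+|=n^{-K_0}M^+\Bigl(\Bigl|\sum a_Ge^{i\Im G(n)}\Bigr|+o(1)\Bigr),$$
where not all $a_G$ vanish. By Fej\'er's theorem \cite[Ch.~1]{KN}, each difference $\Im(G-G')$ is uniformly distributed modulo $2\pi$ along the class. So the sum has mean square $\sum|a_G|^2>0$, and (C) fails.

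(b) We have $\cB_{K+1}^\pm-\cB_K^\pm=o(n^{-K}M)$. Thus (C) for $K+1$ and (\ref{5.1}) imply $|\cB_K^+|\asymp|\cB_K^-|$. Assume the latter relation. If $M\neq0$, then both sums are $\gtrsim n^{-K}M$, and $|B^+|\asymp|B^-|$ by Proposition~\ref{prop5}(a). If $M=0$, then Proposition~\ref{prop5}(b), applied to both signs, gives $B^\pm(\lambda_n)=0$ for large $n$. So the basis property holds.

(c) When $v$ is replaced by $gv$, all $c_k$ are holomorphic in $\Re g>0$, and for $k<s$ they are multiplied by $g^{k/s}$. So the grouping of the roots and the ordering of the $\Re G$ do not depend on $g>0$.

Fix a sign. Discard the $G$ for which $A_G=0$ for all $g$; if none remains, there is nothing to prove for this sign. Let $G_1,\dots,G_J$ be those of the rest with maximal real part. Let $I\subset(0,\infty)$ be a compact interval on which the first nontrivial coefficient of each $A_{G_j}$ has no zeros. Countably many such intervals cover almost all $g$. For large $K$ and $g\in I$,
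$$|\cB^\pm_K|/M^\pm=|P_n(g)|+o(n^{-K}),\qquad P_n=\sum_{j=1}^Je^{f_j},\quad e^{f_j}=e^{i\Im G_j}A_{G_j,K}.$$
The $f_j$ extend holomorphically to a fixed neighborhood of $I$. There $f_j'=O(n)$, and for $j\neq m$ the difference $f_j'-f_m'$ has the exact order of a positive power of $n$. On $I$ we have $n^{-K_0}\lesssim|e^{f_j}|\lesssim1$, with $K_0$ independent of $K$.

The operator $\partial_g-f_J'$ removes the last term of $P_n$. It adds to each remaining $f_j$ the function $\log(f_j'-f_J')$, whose derivative is bounded on a smaller neighborhood. After $J-1$ such steps a single term remains, and it is $\gtrsim n^{-K_0}$ in modulus. Hence on $I$
$$\max_{m<J}|P_n^{(m)}|\gtrsim n^{-K_0-J},\qquad\max_{m\le J}|P_n^{(m)}|\lesssim n^J.$$
So $I$ splits into $O(n^{K_0+2J})$ intervals, on each of which some derivative of $\Re P_n$ or $\Im P_n$ of order less than $J$ is $\gtrsim n^{-K_0-J}$ in modulus.

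If a real function satisfies $|u^{(m)}|\ge\delta$ on an interval, $m\ge1$, then $\{|u|<\varepsilon\}$ has measure $O((\varepsilon/\delta)^{1/m})$. Thus $\{g\in I:|P_n|<n^{-K}\}$ has measure $O(n^{K_0+2J+(K_0+J-K)/J})$. For large $K$ this is summable, and the Borel--Cantelli lemma proves (c).

(d) Assume (C), so that $M^+=M^-$. If $r\neq s$, this is possible only if $M=0$, and then $v$ is tame. If $G_\beta\equiv0$ for one of $v(x)$, $v(-x)$, then the corresponding sum (\ref{3.4}) has a single term, and $v$ is again tame. When $s$ is prime or at most $5$, a potential either is primitive or has $G_\beta\equiv0$.

It remains to consider primitive $v(x)$ and $v(-x)$ satisfying (\ref{1.4}). The proofs of Lemma~\ref{lem7} and Theorem~\ref{thmA} show that $v$ is tame unless both have two leading roots and $\kappa=\infty$. In that case the basis property holds by Theorem~\ref{thmA}.
\end{proof}

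\section{Potentials of degrees $3$, $4$ and $4q$}

1. In degree three the Diophantine condition can be decided.

\begin{Theorem}\label{thm3}
Let $r=s=3$, $u^\pm=v_{\pm2}^3/v_{\pm3}^2$ and $t^\pm=v_{\pm1}v_{\pm2}/v_{\pm3}$. For either boundary condition, the basis property holds if and only if
$$|v_3|=|v_{-3}|,\qquad\Re\sqrt[3]{u^+}=\Re\sqrt[3]{u^-}\quad\text{(principal values)},$$
and one of the following is true:

(a) neither $u^+$ nor $u^-$ lies in $(-\infty,0]$;

(b) $u^+=u^-<0$, and the numbers $t^\pm$ are equal or are both non-real;

(c) $u^+=u^-=0$, and $v_1$, $v_{-1}$ are both zero or both nonzero.
\end{Theorem}

\begin{proof}
By (\ref{1.3}), the numbers $c_1(\beta)$ are a positive constant times the cube roots of $u^+$. Also, $c_1(\beta)c_2(\beta)$ is a positive constant times $6t^+-u^+$. The two equations are necessary by Theorem~\ref{thmB}(a), applied to $3\mid n$. Assume that they hold.

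If $u^\pm\ne0$, Theorem~\ref{thmA} applies, and two leading roots occur exactly when $u^\pm<0$. So only the case $u^+=u^-<0$ needs discussion. Then
$$\phi^\pm=\tfrac12+\tfrac n3+an^{1/3}+b^\pm n^{-1/3}+O(n^{-5/3}),$$
where $a>0$ and $b^\pm$ is a fixed nonzero real multiple of $6t^\pm-u^\pm$. If $t^+=t^-$, then $v_{-k}=\tau^kv_k$ for $k=1,2,3$, with $\tau=v_{-3}v_2/(v_3v_{-2})$. So $v(-x)$ is a translate of $v(x)$, and $\kappa=\infty$. If both $t^\pm$ are non-real, then $\kappa\ge1/3$ and $|\Im\phi^\pm|\asymp n^{-1/3}$, so the basis property holds. In the remaining case $\kappa=1/3$ and one of $b^\pm$ is real. Modulo $1$, the corresponding $\phi^\pm_\kappa$ grows without bound along a class modulo $6$, with increments $O(n^{-2/3})$. Hence (\ref{4.2}) fails.

If $u^\pm=0$, then $F_\beta=\mathrm{const}\cdot v_1\beta^{-1}n^{-1/3}+O(n^{-5/3})$. Let $n\equiv j\pmod3$, $j=0,1,2$. The only series $A_G$ has exact order $n^{-j/3}$ if $v_1\neq0$. If $v_1=0$, it is $O(n^{-5/3})$ for $j\ne0$. If $v_1=v_{-1}=0$, then $F_\beta=0$. In each case Theorem~\ref{thmB} gives the answer stated in (c).
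\end{proof}

2. In degree four the potentials with the basis property no longer form a semialgebraic set, or even a $G_\delta$ set.

\begin{Theorem}\label{thm4}
Let $v_t$, $t>0$, be the potential (\ref{1.5}), with either boundary condition. If $\pi t^2/\Gamma(1/4)^4$ is rational, the basis property holds. If it is irrational, no system of root functions is a basis of $L^2([0,\pi])$.
\end{Theorem}

\begin{proof}
Here $r=s=4$ and $v_{\pm4}=-1$. For $k=1,2,3$ the numbers $\tau_k=[w^{-k}](v/v_4w^4)^{k/4}$ are
$$t,\ \ 0,\ \ \tfrac34t\quad\text{for }v_t(x),\qquad t,\ \ 0,\ \ \tfrac34i-\tfrac12t^3\quad\text{for }v_t(-x).$$
So (\ref{1.4}) holds, and on both sides the leading roots are $e^{-i\pi/4}$ and $e^{i\pi/4}$. By (\ref{1.3}) and (\ref{4.1}), the coefficient of $n^{1-k/2}$ in $\phi-\frac12$ is
$$\frac{\sqrt\pi\,\tau_k}{2k\,\Gamma(k/4)\,\Gamma(3/2-k/4)},\qquad k=1,2,3.$$
Using $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, we find
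$$\phi^+=\frac12+\frac n4+\frac14\sqrt{\frac{n+\gamma}{a}}+O(n^{-3/2}),\qquad
a=\frac{\Gamma(1/4)^4}{64\pi t^2},\quad\gamma=\frac{\Gamma(1/4)^4}{16\pi^2}.$$
Moreover, $\phi^-=\phi^++bn^{-1/2}+O(n^{-3/2})$ with $\Im b\ne0$. Thus $\kappa=1/2$ and $\|\phi^-_\kappa\|\gtrsim n^{-1/2}$.

Let $m$ be the integer nearest to $\sqrt{(n+\gamma)/a}$ among those with $m+n\equiv2\pmod4$. Then, up to $o(1)$,
$$\sqrt n\,\|\phi_\kappa^+(n)\|\asymp|am^2-\gamma-n|.$$
The number $\gamma$ is irrational, because $\pi$ and $\Gamma(1/4)$ are algebraically independent (Chudnovsky \cite{Ch}). If $a$ is rational, the right side is therefore bounded below, and Theorem~\ref{thmA} gives the basis property.

Let $a$ be irrational. By Weyl's theorem \cite[Ch.~1]{KN}, $am^2$ is dense modulo $4$ as $m$ runs through any class modulo $4$. So for every small $\varepsilon>0$ there are infinitely many $n\in\cN$ with $\varepsilon<|am^2-\gamma-n|<2\varepsilon$. For these $n$, (\ref{4.3}) gives $|B^+/B^-|\asymp\varepsilon$, with constants independent of $\varepsilon$. By (\ref{2.11}), for large such $n$ the eigenvalue $\lambda_n$ is simple, and its Riesz projection has norm $\asymp\varepsilon^{-1/2}$. This excludes any basis of root functions.
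\end{proof}

3. In higher degrees we can prescribe the Diophantine problem.

\begin{Theorem}\label{thmq}
Let $P$ be a real quadratic polynomial, and let $q\ge5$, $q\equiv1\pmod4$. There is a potential (\ref{1.2}) with $r=s=4q$ such that $L_{Per^+}(v)$ has the basis property if and only if
\begin{equation}\label{6.1}
\liminf_{m\to\infty}\;m^{1-1/q}\,\|P(m)\|>0 .
\end{equation}
\end{Theorem}

\begin{proof}
We may assume that $P$ has positive leading coefficient. The large root $\mu(n)$ of $4P(\mu)-2\mu=n$ has the form $a_1n^{1/2}+a_0+a_{-1}n^{-1/2}+O(n^{-3/2})$, with real coefficients and $a_1>0$.

Take $v_s=v_{-s}=1$. By (\ref{1.3}), $c_k(1)$ is a nonzero multiple of $v_{s-k}$ plus a polynomial in $v_{s-1},\dots,v_{s-k+1}$. So the numbers $c_k^\pm(1)$, $1\le k<s$, can be prescribed freely, and they determine $v$. On both sides we set $c_4(1)=1$, and we choose $c_q(1)$, $c_{2q}(1)$, $c_{3q}(1)$ so that
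$$\frac12+\frac{1}{2\pi i}\sum_{j=1}^3(i^j-1)\,c_{jq}(1)\,n^{1-j/2}=\frac12\bigl(a_1n^{1/2}+a_0+a_{-1}n^{-1/2}\bigr).$$
We set all other $c^\pm_k(1)$ with $k<s$ equal to zero, except that $(i^{s-1}-1)\,c^-_{s-1}(1)=-2\pi$.

On both sides we then have
$$G_\beta(n)=\beta^4n^{1-2/q}+\tfrac{\pi}{2}a_1(1-i)\beta^qn^{1/2}.$$
These functions are distinct, and $\Re G_\beta$ is maximal exactly for $\beta=1$ and $\beta=i=\omega^q$. The corresponding phases are
$$\phi^+=\frac n4+\frac{\mu(n)}2+o(1/n),\qquad\phi^-=\phi^++i\,n^{-1+1/2q}+o(1/n).$$
By Lemma~\ref{lem7}, with $\kappa=1-1/2q$, the basis property is equivalent to $\|n/4+\mu(n)/2\|\gtrsim n^{-\kappa}$ for even $n$.

The left side equals $\frac12|\mu(n)-m|$, where $m$ is the integer nearest to $\mu(n)$ with $n+2m\in4\mathbb Z$. For this $m$ we have $n\asymp m^2$ and
$$n^\kappa|\mu(n)-m|\asymp m^{1-1/q}\Bigl|P(m)-\frac{n+2m}4\Bigr|.$$
Every large $m$ arises in this way from an even $n$ for which $(n+2m)/4$ is an integer nearest to $P(m)$. This proves the theorem.
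\end{proof}

\section{Comments, conclusion}

1. Take $P(m)=\alpha m^2$ in Theorem~\ref{thmq}. Then the assertion that none of the resulting operators has the basis property is equivalent to
$$\liminf_{m\to\infty}m^{1-\varepsilon}\|\alpha m^2\|=0\qquad\text{for all real }\alpha\text{ and all }\varepsilon>0.$$
This question goes back to Hardy and Littlewood \cite{HL} and, to our knowledge, is open. Zaharescu \cite{Za} proved the statement with $2/3$ in place of the exponent $1$. So a general way of deciding (\ref{4.2}) would require progress in number theory.
\vspace{3mm}

2. For $s=2$ the factor $1/\Gamma(3/2-k/2)$ removes every term of (\ref{2.3}) except the first. Thus $F_\beta=\pm i\pi\sigma/2$, where $\sigma^2=-v_1^2/4v_2$. The sum $\cB_K^+$ is then proportional to $\cos(\pi\sigma/2)$ for even $n$ and to $\sin(\pi\sigma/2)$ for odd $n$, in agreement with \cite{DM11}. Theorem~\ref{thmB} covers the exceptional values left out there. For $r=s=2$, the basis property holds if and only if this factor vanishes for both $v(x)$ and $v(-x)$, or it vanishes for neither and $|v_2|=|v_{-2}|$.
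\vspace{3mm}

3. Our basis property allows finitely many associated functions, as in \cite{DM11}. The criteria of \cite{DM12,GT} also allow infinitely many. The two notions differ only for operators with infinitely many Jordan blocks, and Theorem~\ref{thm4} holds for both.
\vspace{3mm}

4. One case is not settled here. Suppose that $r=s\ge6$ is composite, that $v(x)$ or $v(-x)$ is not primitive, and that $v$ is not tame. Then (C) is necessary for the basis property, but we do not know whether it is sufficient. By Theorem~\ref{thmB}(c), these potentials meet every ray $\{gv:g>0\}$ in a set of measure zero.

\end{document}
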